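\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{convention}[theorem]{}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Brill--Noether theory with prescribed singularities]{Brill--Noether and Riemann singularity theorems for curves with prescribed singularities}
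\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Brill--Noether Theorem, the Gieseker--Petri Theorem, and the Riemann--Kempf Singularity Theorem to the compactified Jacobian of a general integral curve with arbitrary prescribed singularities, provided the geometric genus is at least $16\delta^2$, where $\delta$ is the total delta invariant. The singularities need not be planar, Gorenstein, or smoothable, and the results hold at every rank $1$, torsion-free sheaf. The main step is a second order Petri theorem with poles for general non-singular curves, whose genus bound is optimal up to a constant factor.
\end{abstract}

\maketitle

\section*{Introduction}
This article concerns the Brill--Noether loci of integral curves with arbitrary singularities. For a general curve of large genus with any prescribed singularities, we determine the dimension, the tangent cone, and the multiplicity of every Brill--Noether locus at every point, in terms of those of the compactified Jacobian. The starting point is the work of Casalaina-Martin and Kass \cite{CMK} on the theta divisor of a nodal curve.

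Recall that on a non-singular curve of genus $g$, the line bundles of degree $d$ with at least $r+1$ independent sections form a subscheme $W^r_d$ of the Jacobian. We always assume that $r\ge 0$ and $g-d+r\ge 1$. On a general curve, $W^r_d$ has dimension $\rho=g-(r+1)(g-d+r)$ by a theorem of Griffiths and Harris \cite{GH}, and Gieseker \cite{Gie} proved that the multiplication map $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for every line bundle $L$. Kempf's generalization of the Riemann Singularity Theorem then gives the tangent cone and the multiplicity of $W^r_d$ at every point (\cite{Kem}, \cite[Chapter VI]{ACGH}).

When $X$ is a singular integral curve of arithmetic genus $g$, the locus $W^r_d$ lies in the compactified Jacobian $\bar J^d_X$, which parametrizes rank $1$, torsion-free sheaves. This scheme is singular, and it is reducible as soon as $X$ has a non-planar singularity \cite{KK}. Its tangent space at a sheaf $I$ is $\Ext^1(I,I)$, and the dual of the multiplication map becomes the cup product
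\[
 \mu_I\colon \Ext^1(I,I)\to \Hom\big(H^0(X,I),H^1(X,I)\big).
\]
The curves of a given genus with given analytic singularities form an irreducible family (\S\ref{SubCurves}), so one can speak of a general member. Our main result is the following.

\begin{theoremalpha}\label{ThmA}
Fix a finite collection of reduced complex curve singularities with total delta invariant $\delta\ge 1$. Let $X$ be a general integral curve with these singularities and with geometric genus $h\ge 16\delta^2$. Then $\mu_I$ is surjective for every rank $1$, torsion-free sheaf $I$ on $X$. If $I$ corresponds to a point $x$ of $W^r_d$, and $h^i=h^i(X,I)$, then:
\begin{enumerate}
\item $\dim_x W^r_d=\dim_x\bar J^d_X-(r+1)(g-d+r)$;
\item the tangent cone of $W^r_d$ at $x$ is the subscheme of the tangent cone of $\bar J^d_X$ defined by the minors of size $h^0-r$ of the matrix of linear forms $\mu_I$;
\item the multiplicity is
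\[
 \mult_x W^r_d=\left(\mult_x\bar J^d_X\right)\cdot
 \prod_{i=0}^{r}\frac{i!\,(h^1+i)!}{(h^0-r-1+i)!\,(g-d+r+i)!};
\]
\item $W^r_d$ is singular at $x$ if and only if $x\in W^{r+1}_d$ or $\bar J^d_X$ is singular at $x$.
\end{enumerate}
\end{theoremalpha}

The bound on $h$ does not depend on $r$ or $d$. For the theta divisor $\Theta=W^0_{g-1}$, part (3) reads $\mult_x\Theta=(\mult_x\bar J^{g-1}_X)\cdot h^0(X,I)$. Casalaina-Martin and Kass proved this formula, on every integral curve with planar singularities, for sheaves that are locally free away from the nodes, and they asked about the remaining sheaves \cite{CMK}. Theorem \ref{ThmA} is restricted to general curves, but it treats all sheaves, all singularities, and all the loci $W^r_d$. For planar singularities it takes the following form.

\begin{corollaryalpha}\label{CorB}
Let $X$ be as in Theorem \ref{ThmA}, and assume that its singularities are planar. If $\rho<0$, then $W^r_d$ is empty. If $\rho\ge 0$, then $W^r_d$ is non-empty, reduced, and Cohen--Macaulay of pure dimension $\rho$, and its non-singular points are exactly the line bundles with $h^0=r+1$.
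\end{corollaryalpha}

We deduce Theorem \ref{ThmA} from a statement about non-singular curves, applied to the normalization of $X$ and its conductor divisor.

\begin{theoremalpha}\label{ThmC}
Fix positive integers $m_1,\dots,m_b$ with sum $m$. Let $(C,p_1,\dots,p_b)$ be a general pointed curve of genus $h\ge 4m^2$, and set $\Sigma=\sum m_jp_j$. Then for every line bundle $L$ on $C$, no non-zero element of
\[
 H^0(C,L)\otimes H^0(C,K_C(\Sigma)\otimes L^{-1})
\]
vanishes to order $2$ along the diagonal of $C\times C$.
\end{theoremalpha}

In other words, the Gaussian map is injective on the kernel of the multiplication map. A quadratic bound is necessary: for even $m\ge4$, the conclusion fails on every curve of genus $h<(m-4)^2/16$ (Example \ref{ExSharp}).

The proof of Theorem \ref{ThmC} begins like the proof of Gieseker's theorem by Eisenbud and Harris \cite{EHpetri}, in the version with chains of elliptic curves that goes back to Welters \cite{Wel}. One follows a tensor along the chain and shows that its order cannot decrease. To allow poles along $\Sigma$, we must show that the order actually increases, and no single elliptic curve forces this. The new ingredient is a count of transcendence degrees. As long as the order is constant, the leading form of the tensor imposes an algebraic condition on the moduli of at least one of any two consecutive elliptic curves. The leading form has few coefficients, so this cannot go on for long. The passage from the Gaussian map to the Petri map by varying the curve is an idea of Arbarello and Cornalba \cite{AC}; see also \cite{Laz}.

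Singular curves have been part of Brill--Noether theory from the start. Rational nodal curves are used in \cite{GH}, and rational cuspidal curves in \cite{EHcusp}. Linear series on curves with worse unibranch singularities are studied by Cotterill, Lima, and Martins \cite{CLM, CM}, who find families of such curves in projective space of unexpectedly large dimension. For singular curves on surfaces, G\'omez \cite{Gom} proved a connectedness theorem, and Bayer \cite{Bay} proved that $W^r_d$ has dimension $\rho$ for every curve in the primitive class on a K3 surface of Picard rank one. As we explain in \S\ref{SecFurther}, Bayer's theorem implies the dimension statement of Corollary \ref{CorB}, with a better bound on the genus. It does not give the surjectivity of $\mu_I$ or the multiplicities, and it does not apply to non-planar singularities.

The results closest to Theorem \ref{ThmC} that we know are Farkas's theorems on Gaussian maps and on Petri maps with a double pole \cite{Far1, Far2}, and the Petri theorems with ramification at two points of Chan, Osserman, and Pflueger \cite{COP} and of Teixidor i Bigas \cite{Tei}.

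Two questions are left open. We do not know whether Theorem \ref{ThmA} holds with no hypothesis on the genus; some cases in lower genus are proven in \S\ref{SecFurther}. We also do not determine whether the loci in Corollary \ref{CorB} are irreducible when $\rho>0$.

\section{Conventions}

\begin{convention}
We work over $\CC$. A \textbf{point} is a closed point, and a \textbf{curve} is projective and connected. The \textbf{degree} $d$ of a rank $1$, torsion-free sheaf $I$ on an integral curve of arithmetic genus $g$ is defined by $\chi(I)=d+1-g$.
\end{convention}

\begin{convention}
A statement holds for a \textbf{general} point of an irreducible variety if it holds on a non-empty Zariski open subset.
\end{convention}

\begin{convention}\label{ConvGeneric}
Let $F\subset\CC$ be a countable, algebraically closed field. A point of an irreducible variety defined over $F$ is \textbf{generic over $F$} if it lies on no proper subvariety defined over $F$. Such points are dense in the classical topology, and any two are conjugate under $\operatorname{Aut}(\CC/F)$. A pointed curve is generic over $F$ if its moduli point is. When $F$ is not mentioned, it is $\overline{\mathbb{Q}}$.
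\end{convention}

\section{Compactified Jacobians of Curves with Prescribed Singularities}

In this section we parametrize the curves with given singularities and the sheaves on them. The material is standard, and our reference for compactified Jacobians is \cite{AK}.

\subsection{Preliminaries}\label{SubCurves}
Let $R$ be the product of the complete local rings of the given singularities, and let $\tilde R=\prod_j\CC[[t_j]]$ be its normalization, so that $\delta=\dim\tilde R/R$. Let $\mathfrak c$ be the conductor, and set
\[
 A=\tilde R/\mathfrak c=\prod_j\CC[t_j]/(t_j^{m_j}),\qquad m=\dim A.
\]
One has $m\le2\delta$ \cite[IV.11]{Ser}.

Let $C$ be a non-singular curve of genus $h$, and let $\iota\colon\Spec A\to C$ be a closed embedding with image $\Sigma$. The functions on $C$ whose restriction to $\Sigma$ lies in $R/\mathfrak c$ define an integral curve $X$ with normalization $\nu\colon C\to X$. This curve has exactly the given singularities, and every integral curve with these singularities and geometric genus $h$ arises in this way.

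Choose a family of non-singular curves of genus $h$, over a non-singular irreducible base, that contains every such curve and has surjective Kodaira--Spencer maps. Let $B$ be the scheme of embeddings of $\Spec A$ in the fibers. It is non-singular and irreducible. A \textbf{general curve with the given singularities} is the curve attached to a general point $b=(C,\iota)$ of $B$.

\subsection{Geometry of the compactified Jacobian}\label{SubSheaves}
Let $\mathcal P\to B$ parametrize line bundles $L$ on $C$ together with an isomorphism $\psi\colon L|_\Sigma\to A$. This rigidified Picard scheme is smooth over $B$, is of finite type in each degree, and carries a universal pair \cite[Chapter 8]{BLR}. Let $Y$ be the reduced projective scheme of $R$-submodules $M\subset A$. A point $(b,L,\psi,M)$ of $\mathcal P\times Y$ defines the rank $1$, torsion-free sheaf
\[
 I=\ker\big(\nu_*L\to A/M\big)
\]
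on $X$, and these sheaves form a flat family. Every rank $1$, torsion-free sheaf $I$ occurs: take $L=\nu^*I/\text{torsion}$, and note that $I$ contains $\mathfrak cI=\nu_*L(-\Sigma)$. The inclusions $\nu_*L(-\Sigma)\subset I\subset\nu_*L$ and Serre duality on $C$ give
\begin{equation}\label{EqInclusions}
 H^0(X,I)\subset H^0(C,L),\qquad H^1(X,I)^\vee\subset H^0(C,K_C(\Sigma)\otimes L^{-1}).
\end{equation}

We write $\bar J_X$ for the union of the schemes $\bar J^d_X$.

\begin{lemma}\label{LemLocal}
For fixed $R$ and $h$, the complete local ring of $\bar J_X$ at the sheaf defined by $(b,L,\psi,M)$ depends, up to isomorphism, only on $M$.
\end{lemma}
\begin{proof}
The product $\hat I$ of the completed stalks of $I$ at the singular points is isomorphic to the preimage of $M$ in $\tilde R$. Let $\Lambda$ be the miniversal deformation ring of the $R$-module $\hat I$. We have $H^2(\mathscr{E}nd(I))=0$, and the higher sheaves $\mathscr{E}xt^i(I,I)$ have finite support. Hence restriction from deformations of $I$ to deformations of $\hat I$ is formally smooth, and its kernel on tangent spaces is $H^1(\mathscr{E}nd(I))$ (compare \cite[\S2.2]{CMK}). The complete local ring is therefore a power series ring over $\Lambda$ in $h^1(\mathscr{E}nd(I))=h+\dim\tilde R/\operatorname{End}_R(\hat I)$ variables.
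\end{proof}

\subsection{The Brill--Noether loci}\label{SubBN}
Consider a flat family of sheaves on a family of curves over a scheme $T$, and let $I$ be the fiber at a point $y$. Near $y$, the cohomology of the family is computed, compatibly with base change, by a map of free modules of ranks $h^0(I)$ and $h^1(I)$ that vanishes at $y$. We regard it as a morphism
\[
 \phi\colon (T,y)\to\big(\Hom(H^0(I),H^1(I)),0\big)
\]
and call it a \textbf{cohomology matrix}. The differential $d\phi_y$ sends a tangent vector to the map whose value on a section of $I$ is the obstruction to lifting that section to the corresponding first order deformation.

When $T=\bar J^d_X$, this differential is $\mu_I$. The scheme $W^r_d$ is locally $\phi^{-1}(D)$, where $D$ is the variety of matrices of rank at most $h^0-r-1$. The cone $D$ is defined by the minors of size $h^0-r$. Its codimension is $(r+1)(g-d+r)$, and its degree is the product in Theorem \ref{ThmA}(3) \cite[Chapter II]{ACGH}. It is singular at the origin unless $h^0=r+1$.

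\section{Double Tensors}\label{SecDouble}

This section contains the proof of Theorem \ref{ThmC}.

\subsection{Preliminaries}
Let $L$ and $L'$ be line bundles on a non-singular curve $C$. A \textbf{tensor} is a finite sum $\kappa=\sum\alpha_i\otimes\beta_i$, where $\alpha_i$ and $\beta_i$ are rational sections of $L$ and $L'$ and the tensor product is over $\CC$. It is \textbf{regular} on an open set if the $\alpha_i$ and $\beta_i$ can be taken to be regular there.

\begin{definition}
A tensor is \textbf{double} if it is non-zero and vanishes to order at least $2$ along the diagonal of $C\times C$. In a local coordinate and local frames, the vanishing means that $\sum\alpha_i\beta_i=\sum\alpha_i'\beta_i=0$.
\end{definition}

Choose frames and a local coordinate at a point $p$, and call the coordinate $z$ on the first factor and $w$ on the second. Expand $\kappa=\sum c_{ab}z^aw^b$. The \textbf{order} $\ord_p\kappa$ is the least value $o$ of $a+b$ with $c_{ab}\neq0$, and the \textbf{leading form} at $p$ is the Laurent polynomial
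\[
 c(u)=\sum_a c_au^a,\qquad c_a=c_{a,o-a}.
\]
If $\kappa$ is double, then $(u-1)^2$ divides $c$; that is,
\begin{equation}\label{EqForm}
 \sum_a c_a=\sum_a a\,c_a=0.
\end{equation}
A change of frames or coordinate multiplies $c$ by a constant. We may also \textbf{twist}, replacing $(L,L')$ by $(L(G),L'(-G))$ for a divisor $G$. This preserves all orders and multiplies each leading form by a power of $u$.

Accordingly, a \textbf{form} will mean a non-zero Laurent polynomial satisfying \eqref{EqForm}, up to constants and powers of $u$. We write $|c|$ for its number of terms. By \eqref{EqForm}, we have $|c|\ge3$, and $c$ is defined over a field of transcendence degree at most $|c|-3$ over $\mathbb Q$.

\begin{definition}
Let $(C,p)$ be a generic pointed curve of genus $h$. We let $n(h)$ be the least value of $-\ord_p\kappa$, taken over all $L,L'$ with $L\otimes L'\cong K_C(p)$ and all double tensors $\kappa$ that are regular away from $p$.
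\end{definition}

Such tensors exist, for instance $(f\otimes1-1\otimes f)^2\,\alpha\otimes\beta$, and their order at $p$ is at most $2h-1$. So $n(h)$ is an integer, and by \ref{ConvGeneric} it does not depend on the generic curve. On $\mathbb P^1$ we may take $L=\OO$, $L'=\OO(-p)$, and $p=\infty$. A double tensor is then a polynomial divisible by $(z-w)^2$, and so
\[
 n(0)=3.
\]
Our goal is to show that $n(h)$ grows at least like $\sqrt h$. We first bound the number of terms of a leading form.

\begin{lemma}\label{LemTerms}
Let $(C,p)$ be a generic pointed curve of genus $h$, let $L\otimes L'\cong K_C(p)$, and let $\kappa$ be a tensor that is regular away from $p$ with $\ord_p\kappa=-n<0$. Then its leading form at $p$ has at most $n+\sqrt{2h}$ terms.
\end{lemma}
\begin{proof}
Let $S\subset\ZZ$ be the set of pole orders at $p$ of sections of $L$ over $C\setminus\{p\}$, and define $S'$ in the same way for $L'$. By Riemann--Roch, $b\in S'$ if and only if $-b\notin S$. The number of terms is thus at most the number of $a\in S$ with $a-n\notin S$.

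The set $S$ contains all large integers and no very negative ones. Counting in each residue class modulo $n$, we see that the number of such $a$ is $n+e$, where $e$ is the number of $a\in S$ with $a+n\notin S$. Call the latter elements $a_1<\dots<a_e$.

The pairs $(a_i,a_j+n)$ with $i\le j$ are among the pairs $a<b$ with $a\in S$ and $b\notin S$. The total number of pairs of this kind is the ramification weight at $p$ of the complete linear series of $L(kp)$ for $k\gg0$. By the pointed Brill--Noether Theorem \cite[Theorem 4.5]{EHlimit}, on a general pointed curve this weight is at most the Brill--Noether number of the series, which here is $h$. Thus $e(e+1)/2\le h$.
\end{proof}

\subsection{Double tensors on elliptic curves}\label{SubElliptic}
Let $(E,P,Q)$ be a non-singular curve of genus $0$ or $1$ with two distinct marked points. A \textbf{link} on it is a double tensor $\kappa$, regular away from $P$ and $Q$, for line bundles with $L\otimes L'\cong K_E(P+Q)$. Its \textbf{incoming order} is $\ord_P\kappa$, and its \textbf{outgoing order} is $-\ord_Q\kappa$. If both equal $n$, we say that the link has \textbf{level} $n$. The \textbf{incoming form} is the leading form at $P$. The \textbf{outgoing form} is the leading form at $Q$ with $u$ replaced by $u^{-1}$.

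On $(\mathbb P^1,0,\infty)$, a link is, after twisting, a Laurent polynomial in $z$ and $w$. The two orders are the least and the greatest total degree of its monomials. So the incoming order is at most the outgoing order, and if they are equal, then so are the two forms.

In genus $1$ there is a further constraint. Fix $n\ge3$ and set $N=n+1$. Call a form \textbf{exceptional} if it has a representative with $c_a=c_{N-a}$ for all $a$ and with $c_0=0$. Note that a representative with this symmetry, if one exists, is unique up to a constant.

\begin{proposition}\label{PropElliptic}
Let $(E,P,Q)$ have genus $1$, with $P-Q$ not torsion, and let $c$ be a form.
\begin{enumerate}
\item The incoming order of any link is at most its outgoing order.
\item The links of level $n$ with incoming form $c$ have only countably many outgoing forms.
\item Suppose that $c$ is defined over a countable, algebraically closed field $F$ and that $(E,P,Q)$ is generic over $F$. If a link of level $n$ has incoming form $c$, then $c$ is exceptional and the outgoing form is not.
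\end{enumerate}
\end{proposition}

\begin{proof}
Take $P$ as the origin of $E$, and write $\eta$ for $Q$ as an element of the group. After twisting at $P$ and $Q$, we may assume that $L$ is the degree $1$ line bundle of a point $x\in E$. Then $L'$ is the line bundle of the point $\eta-x$. Steps 1 and 2 treat the case $x\notin\ZZ\eta$, and Steps 3 and 4 treat the case $x\in\ZZ\eta$.

\smallskip
\noindent\textbf{Step 1} (Parts (1) and (2) for $x\notin\ZZ\eta$):
Let $\alpha_a$ span $H^0(L(-aP+aQ))$. As a section of this degree $1$ bundle it vanishes only at $x+a\eta$, which is neither $P$ nor $Q$. As a section of $L$, it therefore has order $a$ at $P$ and order $-a$ at $Q$. By Riemann--Roch, the $\alpha_a$ with $a\in\ZZ$ form a basis of the sections of $L$ over $E\setminus\{P,Q\}$. Define sections $\beta_b$ of $L'$ in the same way, and scale all these sections to have leading coefficient $1$ at $P$. The incoming and outgoing orders of $\sum c_{ab}\,\alpha_a\otimes\beta_b$ are the least and greatest values of $a+b$ that occur. This proves (1).

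Now let $\kappa$ have level $n$. Fix a representative of $c$. We can choose the twist and scale $\kappa$ so that
\[
 \kappa=\sum_a c_a\,\alpha_a\otimes\beta_{n-a}.
\]
The products $\alpha_a\beta_{n-a}$ are sections of the degree $2$ line bundle
\[
 L\otimes L'(-nP+nQ)\cong\OO_E([0]+[N\eta]).
\]
Choose a basis $e_0,e_1$ of its sections such that $e_0$ has divisor $[0]+[N\eta]$ and $e_1(P)=1$. Put $f=e_1/e_0$. Since $\alpha_a\beta_{n-a}$ takes the value $1$ at $P$ and vanishes at $x+a\eta$, it equals $e_1-f(x+a\eta)e_0$. The coefficients of the outgoing form are therefore
\begin{equation}\label{EqOut}
 c_a\big(e_1(Q)-f(x+a\eta)\,e_0(Q)\big),
\end{equation}
and $e_0(Q)\ne0$. Both forms satisfy \eqref{EqForm}, so
\begin{equation}\label{EqTwo}
 \sum_a c_a\,f(x+a\eta)=\sum_a a\,c_a\,f(x+a\eta)=0.
\end{equation}
Constant functions also satisfy these equations, so they hold for every $f\in H^0(\OO_E([0]+[N\eta]))$.

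View the first sum, with $f=e_1/e_0$, as a function of $x$. If $a$ is the largest index with $c_a\neq0$, then exactly one term has a pole at $x=-a\eta$. So the function is non-zero, and only finitely many $x$ satisfy \eqref{EqTwo}. Together with \eqref{EqOut}, this proves (2).

\smallskip
\noindent\textbf{Step 2} (The case $x\notin\ZZ\eta$ does not occur in (3)):
Suppose that it does. Applying automorphisms of $\CC$ over $F$, we see that \eqref{EqTwo} has a solution $x\notin\ZZ\eta$, with the same $c$, for every $(E,\eta)$ that is generic over $F$. We obtain a contradiction by letting $E$ degenerate.

Let $\ell$ be the difference between the largest and smallest exponents of $c$, and set
\[
 \epsilon=\frac1{2(\ell+N)},\qquad \lambda=\frac{1+2\epsilon}{N}.
\]
For $0<|j|\le\ell$, the distance from $j\lambda$ to $\ZZ$ is at least $2\epsilon$. Indeed, it equals $2\epsilon|j|/N$ if $N$ divides $j$, and otherwise it is at least $(1-2\epsilon\ell)/N=2\epsilon$.

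Write $E=\CC^*/q^\ZZ$, and let $y\in\CC^*$ represent $\eta$. By density, there is a sequence of pairs $(q,y)$, each giving a pointed curve generic over $F$, with $q\to0$ and $\log|y|/\log|q|\to\lambda$. All asymptotic statements refer to this sequence. Choose $\xi$ with $\xi^2=y^N/q$, so that $|\xi|=|q|^{\epsilon+o(1)}$, and choose a square root of $q$. Put
\[
 \theta(z)=\prod_{j\ge0}(1-q^jz)(1-q^{j+1}/z),\qquad
 \varphi(z)=\frac{\theta(q^{1/2}z)\,\theta(q^{1/2}/z)}{\theta(\xi z)\,\theta(\xi/z)}.
\]
Then $\varphi(qz)=\varphi(z)=\varphi(1/z)$, and the poles of $\varphi$ on $E$ are at most simple ones at $\xi^{\pm1}$. So $z\mapsto\varphi(z/\xi)$ may be used as $f$ in \eqref{EqTwo}. The product formula gives, uniformly for $|q|^{1/2}\le|z|\le1$,
\begin{equation}\label{EqAsymp}
 \varphi(z)=(1+o(1))\,\frac{(1-q^{1/2}/z)^2}{1-\xi/z}.
\end{equation}

For each $a$ with $c_a\ne0$, choose $z_a$ with $|q|^{1/2}\le|z_a|\le|q|^{-1/2}$ such that $\xi z_a$ represents $x+a\eta$. After passing to a subsequence, $\log|z_a|/\log|q|$ converges to a number $v_a\in[-\frac12,\frac12]$. We have $v_a-v_{a'}\equiv(a-a')\lambda$ modulo $\ZZ$, so the $v_a$ are at least $2\epsilon$ apart. Number the indices $a_1,a_2,a_3,\dots$ so that $d_j=|v_{a_j}|$ is non-decreasing. At most two of the $v_a$ have a given absolute value, and at most two lie in $[-\epsilon,\epsilon]$. Hence
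\[
 d_1<d_3\le\tfrac12\qquad\text{and}\qquad \epsilon<d_3 .
\]
By \eqref{EqAsymp},
\[
 |\varphi(z_{a_1})|\ge|q|^{\max(0,\,d_1-\epsilon)+o(1)},\qquad
 |\varphi(z_{a_j})|\le|q|^{d_3-\epsilon+o(1)}\quad\text{for } j\ge3.
\]
On the other hand, \eqref{EqTwo} gives $\sum_a(a-a_2)c_a\varphi(z_a)=0$. The term with $a=a_2$ is absent from this sum, and the term with $a=a_1$ dominates all the others. This is a contradiction.

\smallskip
\noindent\textbf{Step 3} (Parts (1) and (2) for $x\in\ZZ\eta$):
After a further twist we have $L=\OO_E(P)$ and $L'=\OO_E(Q)$, and we regard sections as functions. Uniformize $E$ by $\CC$, lift $\eta$ to $\CC$, and let $\sigma$ and $\zeta$ be the Weierstrass functions. For $a\ne0$, put $\zeta_a=\zeta(a\eta)$ and
\[
 \Psi(z)=\frac{\sigma(z)\sigma(\eta)}{\sigma(\eta-z)},\qquad
 \Phi_a(z)=\frac{\sigma(a\eta-z)}{\sigma(z)\sigma(a\eta)}=\frac1z-\zeta_a+O(z),\qquad
 f_a=\Psi^a\Phi_a.
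\]
Each $f_a$ is an elliptic function, and $f_1=1$. Let $f_0$ be an elliptic function with simple poles at $P$ and $Q$ and no others. The $f_a$ with $a\in\ZZ$ form a basis of the functions on $E\setminus\{P,Q\}$. The function $f_a$ has order $a-1$ at $P$ and order $-a^*$ at $Q$, where $0^*=1$, $1^*=0$, and $a^*=a$ otherwise.

Thus a link $\sum c_{ab}\,f_a\otimes f_b$ has incoming order $\min(a+b)-1$ and outgoing order $\max(a^*+b^*)-1$. At least three terms attain the minimum. One of them has $a\ne1$ and $b\ne1$, and hence $a^*+b^*\ge a+b$. This proves (1).

If the link has level $n$, then every term satisfies $a+b\ge N\ge a^*+b^*$. Since $N\ge4$, this forces
\begin{equation}\label{EqSpecial}
 \kappa=\sum_{a+b=N}c_a\,f_a\otimes f_b+\gamma_1\,(1\otimes f_N)+\gamma_2\,(f_N\otimes1),\qquad c_0=c_N=0,
\end{equation}
where $\sum c_au^a$ represents the incoming form. In the sums below, $b=N-a$. The derivative of $\kappa$ in the first variable vanishes on the diagonal. Dividing this equation by $\Psi^N$ gives
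\[
 \frac{\Psi'}{\Psi}\,G+H=0,\qquad
 G=\sum a\,c_a\Phi_a\Phi_b+N\gamma_2\Phi_N,\quad
 H=\sum c_a\Phi_a'\Phi_b+\gamma_2\Phi_N'.
\]
The function $G/\Phi_N$ is elliptic. It is regular at $0$ because $\sum ac_a=0$, so its only possible pole is a simple one at $N\eta$, and it is constant. Now $\Psi'/\Psi$ has a pole at $\eta$ and $H$ does not, so $G(\eta)=0$. As $\Phi_N(\eta)\ne0$, we conclude that $G=0$ and then that $H=0$. The coefficients of $z^{-1}$ in $G$ and of $z^{-2}$ in $H$ give
\[
 N\gamma_2=\sum a\,c_a(\zeta_a+\zeta_b),\qquad \gamma_2=\sum c_a\zeta_b.
\]
Eliminating $\gamma_2$, and exchanging the two factors to find $\gamma_1$, we obtain
\begin{equation}\label{EqZeta}
 \sum c_a(a\zeta_a-b\zeta_b)=0,\qquad
 \gamma_1=\sum c_a\zeta_a,\qquad \gamma_2=\sum c_a\zeta_b.
\end{equation}
In particular, $\kappa$ is determined by the representative of $c$. Up to constants there are countably many representatives, and this proves (2).

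\smallskip
\noindent\textbf{Step 4} (Proof of (3)):
By Step 2, the link has the shape \eqref{EqSpecial}, and we may scale it so that the $c_a$ lie in $F$. Applying automorphisms of $\CC$ over $F$, we see that the first equation in \eqref{EqZeta} holds for a dense set of lattices and points $\eta$. It therefore holds identically. With $\bar c_a=c_a-c_{N-a}$, it reads
\[
 \sum_{a>0}a\,(\bar c_a+\bar c_{-a})\,\zeta(a\eta)=0.
\]
The functions $\zeta(a\eta)$ of $\eta$, for $a>0$, are linearly independent, because $\zeta(a\eta)$ has a pole at the points of exact order $a$ and the preceding ones do not. Since also $\bar c_0=0$, we get $\bar c_{-a}=-\bar c_a$ for all $a$. By definition $\bar c_{N+a}=-\bar c_{-a}$. So $\bar c$ is periodic, and having finite support it is zero. Thus $c$ is exceptional.

It now follows from \eqref{EqZeta} that $\gamma_1=\gamma_2$, so $\kappa$ is symmetric. If $\gamma_1$ were zero, the same conjugation argument would show that $\sum c_a\zeta(a\eta)$ vanishes identically. Then $c_{-a}=c_a=c_{N-a}$, so $c$ would be periodic and hence zero. So $\gamma_1\ne0$. Index the outgoing form by the pole order $a^*$ of the first factor at $Q$. It is then invariant under $a\mapsto N-a$, and its coefficient of index $0$ is a non-zero multiple of $\gamma_1$. So it is not exceptional.
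\end{proof}

\subsection{Double tensors and test arcs}
We now follow a double tensor along an arc in the moduli space of pointed curves.

\begin{proposition}\label{PropChain}
The function $n(h)$ is non-decreasing. If $\ell\ge1$ and $n(h+\ell)=n(h)=n$, then
\[
 \ell\le 2\big(n+\sqrt{2h}\,\big)-5.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1} (The degeneration):
Let $(C,Q_0)$ be a generic pointed curve of genus $h$. For $1\le i\le\ell$, let $(E_i,P_i,Q_i)$ be curves of genus $1$ whose moduli points together generate a field of transcendence degree $2\ell$ over $\mathbb Q$. Glue $Q_{i-1}$ to $P_i$ for each $i$. Choose a smoothing $\mathcal X$ of this chain over $\CC[[t]]$, with a section $p$ through $Q_\ell$, whose geometric generic fiber is a generic pointed curve of genus $h+\ell$.

The algebraic closure of $\CC((t))$ is abstractly isomorphic to $\CC$. So after a finite base change, the generic fiber carries a line bundle $\mathcal L$ and a double tensor $\kappa$, regular away from $p$, with $\ord_p\kappa=-n(h+\ell)$. Replace $\mathcal X$ by its minimal resolution. This inserts chains of rational curves at the nodes, and the special fiber is still a reduced chain. Extend $\mathcal L$ to $\mathcal X$, and set $\mathcal L'=\omega_{\mathcal X/\CC[[t]]}(p)\otimes\mathcal L^{-1}$.

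Let $V$ and $V'$ be finite dimensional $\CC((t))$-spaces of sections, regular away from $p$, with $\kappa\in V\otimes V'$. For a component $E$ of the special fiber, let $V_E\subset V$ and $V'_E\subset V'$ be the lattices of sections with no pole along $E$. Their reductions modulo $t$ are spaces of rational sections on $E$. Let $v_E$ be the largest integer with $t^{-v_E}\kappa\in V_E\otimes V'_E$, and let $\kappa_E$ be the reduction of $t^{-v_E}\kappa$. It is non-zero and satisfies the equations of a double tensor. It is regular away from the nodes and $Q_\ell$. Thus $\kappa_E$ is a link for every $E\ne C$, and
\begin{equation}\label{EqEnds}
 n(h)\le-\ord_{Q_0}\kappa_C,\qquad -\ord_{Q_\ell}\kappa_{E_\ell}\le n(h+\ell).
\end{equation}
The first inequality is the definition of $n(h)$. The second holds because the order along the section $p$ can only increase under specialization.

\smallskip
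\noindent\textbf{Step 2} (Crossing a node):
Let $E$ and $E'$ meet at a node. Choose formal coordinates with $zz'=t$, where $z$ is a coordinate on $E$ and $z'$ is one on $E'$, and choose frames of $\mathcal L$ and $\mathcal L'$. Substituting $z'=t/z$, we can expand
\[
 \kappa=\sum c_{ab}(t)\,z^aw^b=\sum c_{ab}(t)\,t^{a+b}\,(z')^{-a}(w')^{-b}.
\]
The expansions of $\kappa_E$ and $\kappa_{E'}$ are the reductions of these two series after division by $t^{v_E}$ and $t^{v_{E'}}$. If $v$ is the $t$-adic valuation, then
\[
 v_E=\min v(c_{ab}),\qquad v_{E'}=\min\big(v(c_{ab})+a+b\big).
\]
Let $o$ and $o'$ be the orders of $\kappa_E$ and $\kappa_{E'}$ at the node. A term of the leading form of $\kappa_E$ shows that $v_{E'}\le v_E+o$, and likewise $v_E\le v_{E'}+o'$. Hence $-o\le o'$. If $-o=o'$, then $v_{E'}=v_E+o$, and both leading forms consist of the terms with $a+b=o$ and $v(c_{ab})=v_E$. They are then exchanged by $u\mapsto u^{-1}$.

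Combining this with \eqref{EqEnds}, Proposition \ref{PropElliptic}(1), and the description of links on $\mathbb P^1$, we see that the orders never decrease along the chain. So $n(h)\le n(h+\ell)$. In particular, $n(h)\ge3$ for all $h$.

\smallskip
\noindent\textbf{Step 3} (Transcendence degrees):
Assume that $n(h)=n(h+\ell)=n$. Then all of the inequalities above are equalities. We obtain forms $c^0,\dots,c^\ell$ such that $\kappa_{E_i}$ is a link of level $n$ with incoming form $c^{i-1}$ and outgoing form $c^i$. Moreover, $c^0(u^{-1})$ is the leading form of $\kappa_C$ at $Q_0$.

Let $F_0$ be an algebraically closed field of definition of $c^0$ with transcendence degree at most $|c^0|-3$. Let $F_i$ be the algebraic closure of the field generated over $F_{i-1}$ by the moduli point of $(E_i,P_i,Q_i)$. By induction, $c^i$ is defined over $F_i$, because Proposition \ref{PropElliptic}(2) shows that its orbit under $\operatorname{Aut}(\CC/F_i)$ is countable.

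Call an index $i$ \emph{free} if $F_i$ has transcendence degree $2$ over $F_{i-1}$. In that case $(E_i,P_i,Q_i)$ is generic over $F_{i-1}$, so by Proposition \ref{PropElliptic}(3) the form $c^{i-1}$ is exceptional and $c^i$ is not. Hence no two consecutive indices are free, and at least $\lfloor\ell/2\rfloor$ indices are not free. Therefore
\[
 2\ell\le\operatorname{trdeg}F_\ell\le\big(|c^0|-3\big)+2\ell-\lfloor\ell/2\rfloor,
\]
which gives
\begin{equation}\label{EqRun}
 \ell\le2\,|c^0|-5.
\end{equation}
Finally, $|c^0|\le n+\sqrt{2h}$ by Lemma \ref{LemTerms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
We claim that $n(4j^2)\ge j+3$ for all $j\ge0$. This holds for $j=0$. If it holds for $j$ and fails for $j+1$, then $n(4j^2)=n(4(j+1)^2)=j+3$. Proposition \ref{PropChain} then gives
\[
 8j+4\le 2\big(j+3+\sqrt8\,j\big)-5\le8j+1,
\]
which is false. This proves the claim.

Thus $n(h)\ge m+3$ when $h\ge4m^2$. An element of $H^0(L)\otimes H^0(K_C(mp)\otimes L^{-1})$, viewed as a tensor for $L$ and $K_C(p)\otimes L^{-1}$, has order at least $1-m$ at $p$. So the conclusion of the theorem holds for $\Sigma=mp$ on a generic pointed curve.

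Now let $C$ and the points $p_j$ vary, allowing the points to coincide. The conclusion is the vanishing of
\[
 H^0\big(C\times C,\ (L\boxtimes(K_C(\Sigma)\otimes L^{-1}))(-2\Delta)\big)
\]
for all $L$, where $\Delta$ is the diagonal. Only the degrees $0\le\deg L\le2h-2+m$ matter, and the relative Picard scheme is proper in each degree. So the vanishing is an open condition on an irreducible parameter space, and we have shown that it holds at one point.
\end{proof}

\begin{example}\label{ExSharp}
Let $m=2j\ge4$, and let $L$ have degree $h-1+j$. Both factors in Theorem \ref{ThmC} have dimension at least $j$. Vanishing to order $2$ along the diagonal imposes at most
\[
 h^0(K_C(\Sigma))+h^0(K_C^2(\Sigma))=4h-4+4j
\]
conditions. So double tensors exist on every curve once $(j-2)^2>4h$.
\end{example}

\begin{remark}
Let $f\colon C\to\mathbb P^r$ be a non-degenerate map with normal sheaf $N_f$. By the Euler sequence, the non-zero elements of $\Hom(N_f,K_C(\Sigma))$ are double tensors for $L=f^*\OO(1)$. So Theorem \ref{ThmC} implies that $H^1(N_f(-\Sigma))=0$ for every such $f$. For a general $f$ and a reduced $\Sigma$, the sharp result is the interpolation theorem of Larson and Vogt \cite{LV}.
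\end{remark}

\section{Multiplicity Theory}

Multiplicities on a singular scheme do not in general behave well under pull-back; see the examples in \cite[\S4]{CMK}. Here we give a condition under which they do.

\subsection{Preliminaries}\label{SubHilbert}
Let $V$ be a scheme of finite type, and let $x$ be a point with local ring $(\OO,\mathfrak m)$. The \textbf{tangent cone} $\mathscr T_xV$ is the spectrum of $\Gr\OO=\bigoplus\mathfrak m^i/\mathfrak m^{i+1}$. The \textbf{Hilbert series} is
\[
 H_{V,x}(z)=\sum_i\dim(\mathfrak m^i/\mathfrak m^{i+1})\,z^i.
\]
It has a pole of order $\dim_xV$ at $z=1$, and the value of $(1-z)^{\dim_xV}H_{V,x}(z)$ at $z=1$ is $\mult_xV$.

The scheme $V$ is \textbf{normally flat} along a closed subscheme $S$ with ideal $\mathfrak p$ if all the $\mathfrak p^i/\mathfrak p^{i+1}$ are locally free on $S$. We use two results of Hironaka and Bennett \cite{Ben}. First, the function $x\mapsto H_{V,x}$ takes finitely many values, and its level sets are constructible. Second, if $S\subset V$ is a non-singular, connected, closed subvariety, then $V$ is normally flat along $S$ if and only if this function is constant on $S$.

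\subsection{Preimages of cones}

\begin{lemma}\label{LemCone}
Let $\phi\colon V\to\mathbb A^e$ be a morphism with $\phi(x)=0$. Suppose that there is a morphism $\pi\colon S\to V$ from a non-singular variety, and a point $y\in S$ with $\pi(y)=x$, such that:
\begin{enumerate}
\item[(a)] the Hilbert series of $V$ is constant on $\pi(S)$;
\item[(b)] the differential of $\phi\circ\pi$ at $y$ is surjective.
\end{enumerate}
Then $\phi$ is flat at $x$. If $D\subset\mathbb A^e$ is a non-empty closed cone and $W=\phi^{-1}(D)$, then
\[
 \mathscr T_xW=\mathscr T_xV\cap(d\phi_x)^{-1}(D),\qquad
 H_{W,x}=(1-z)^e\,H_{V,x}\,H_{D,0}.
\]
In particular, $\dim_xW=\dim_xV-\operatorname{codim}D$ and $\mult_xW=\mult_xV\cdot\deg D$.
\end{lemma}

\begin{proof}
Replacing $S$ by a non-singular, connected, locally closed subvariety through $y$, we may assume that $\phi\circ\pi$ is \'etale. Then $V\times_{\mathbb A^e}S$ is \'etale over $V$ and contains $S$ as a closed subscheme. By (a), it is normally flat along $S$.

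Let $(\OO,\mathfrak m)$ and $(T,\mathfrak n)$ be the complete local rings of $V$ at $x$ and of $\mathbb A^e$ at $0$. Let $\mathfrak p\subset\OO$ be the ideal of $S$. Then $T\to\OO/\mathfrak p$ is an isomorphism, and $G_i=\mathfrak p^i/\mathfrak p^{i+1}$ is a free $T$-module of finite rank. Choosing $T$-linear splittings, we identify $\OO$ with $\prod_iG_i$ in such a way that $\mathfrak p^j=\prod_{i\ge j}G_i$. A product of flat modules over a Noetherian ring is flat, so $\OO$ is flat over $T$.

Let $\mathfrak a\subset T$ be the ideal of $D$. Since $\mathfrak m=\mathfrak n\OO+\mathfrak p$, we have
\[
 \mathfrak m^j=\prod_i\mathfrak n^{\max(j-i,0)}G_i,\qquad \mathfrak a\OO=\prod_i\mathfrak aG_i.
\]
Let $U$ be the graded vector space that has $G_i/\mathfrak nG_i$ in degree $i$. A choice of bases of the $G_i$ now gives compatible isomorphisms of graded $\Gr T$-modules
\[
 \Gr\OO\cong\Gr T\otimes_\CC U,\qquad
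 \Gr(\OO/\mathfrak a\OO)\cong\Gr(T/\mathfrak a)\otimes_\CC U.
\]
The formula for the Hilbert series follows. So does the equality $\Gr(\OO/\mathfrak a\OO)=\Gr\OO\otimes_{\Gr T}\Gr(T/\mathfrak a)$, which is the assertion about tangent cones.
\end{proof}

\section{The proof of Theorem \ref{ThmA}}\label{SecProof}

The plan is to stratify the compactified Jacobian by Hilbert series and to show that the cohomology matrix is submersive along each stratum. Theorem \ref{ThmC} gives this when the curve is allowed to vary, and generic smoothness then lets us fix the curve.

\begin{proof}[Proof of Theorem \ref{ThmA}]
We have $h\ge16\delta^2\ge4m^2$. After shrinking $B$, we may assume that the conclusion of Theorem \ref{ThmC} holds for $(C,\Sigma)$ at every point of $B$. There is nothing to prove for a sheaf with $h^0h^1=0$. By \eqref{EqInclusions}, we may thus restrict $\mathcal P$ to finitely many degrees.

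\smallskip
\noindent\textbf{Step 1} (Stratification):
Let $\bar J_X^{\,\mathrm{sing}}$ be the singular locus of $\bar J_X$ with its reduced structure. Its formation commutes with completion. By Lemma \ref{LemLocal}, the Hilbert series of $\bar J_X$ and of $\bar J_X^{\,\mathrm{sing}}$ at the sheaf defined by $(b,L,\psi,M)$ depend only on $M$. (The second series is taken to be zero at a non-singular point.) Fixing $(b,L,\psi)$ gives a morphism $Y\to\bar J_X$, so by \S\ref{SubHilbert} both series are constructible functions on $Y$. We can therefore write $Y$ as a finite disjoint union of non-singular, locally closed subvarieties $Z$ on each of which both series are constant. This decomposition does not depend on $b$.

\smallskip
\noindent\textbf{Step 2} (Varying the curve):
Let $y$ be a point of $\mathcal P\times Z$, let $I$ be the corresponding sheaf, and let $\phi$ be a cohomology matrix at $y$. We claim that $d\phi_y$ is surjective. Suppose that
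\[
 \kappa=\sum\alpha_i\otimes\beta_i\in H^0(X,I)\otimes H^1(X,I)^\vee
\]
annihilates its image. By \eqref{EqInclusions}, we may view $\kappa$ as an element of the tensor product in Theorem \ref{ThmC}.

Choose a point $q\in C\setminus\Sigma$, a local coordinate $z$ at $q$, and a local frame of $L$. Let $f_1$ and $f_0$ be functions on a punctured neighborhood of $q$. Take the trivial first order deformations of $(C,L)$ over $C\setminus\{q\}$ and over a neighborhood of $q$. Reglue the curve by $1+\varepsilon f_1\partial_z$ and the line bundle by $1+\varepsilon(f_1\partial_z+f_0)$. Nothing changes near $\Sigma$, so $\iota$, $\psi$, and $M$ extend trivially. This deformation is induced by a tangent vector to $\mathcal P\times Z$, because the Kodaira--Spencer map is surjective.

Up to sign, the obstruction to lifting a section $\alpha$ of $I$ is the \v Cech class of $f_1\alpha'+f_0\alpha$. Our assumption on $\kappa$ therefore says that
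\[
 \operatorname{Res}_q\sum_i(f_1\alpha_i'+f_0\alpha_i)\,\beta_i=0
\]
for all $f_1$ and $f_0$. Hence $\sum\alpha_i\beta_i=\sum\alpha_i'\beta_i=0$, and $\kappa=0$ by Theorem \ref{ThmC}. This proves the claim.

\smallskip
\noindent\textbf{Step 3} (Fixing the curve):
Let $\mathcal S_j\subset\mathcal P\times Z$ be the locus where $h^0=j$. Near any of its points $y$ it is $\phi^{-1}(0)$. By Step 2 it is non-singular, with tangent space $\ker d\phi_y$. There are finitely many pairs $(Z,j)$ to consider. By generic smoothness, we may shrink $B$ so that all the maps $\mathcal S_j\to B$ are smooth. Then for $y\in\mathcal S_j$ lying over $b$,
\[
 T_y(\mathcal P\times Z)=\ker d\phi_y+T_y(\mathcal P_b\times Z).
\]
So $d\phi_y$ is already surjective on $T_y(\mathcal P_b\times Z)$.

\smallskip
\noindent\textbf{Step 4} (Conclusion):
Let $X$ correspond to $b\in B$, and let $x\in\bar J_X$ correspond to a sheaf $I$ with $h^0h^1\neq0$. By \S\ref{SubSheaves}, for some $Z$ the classifying map $\pi\colon\mathcal P_b\times Z\to\bar J_X$ sends a point $y$ to $x$. Let $\phi$ now be a cohomology matrix on $\bar J_X$ at $x$. Then $\phi\circ\pi$ is a cohomology matrix at $y$, and its differential is surjective by Step 3. In particular, $\mu_I=d\phi_x$ is surjective.

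By Step 1, the hypotheses of Lemma \ref{LemCone} hold near $x$ and $y$. Applying the lemma to the determinantal cone $D$ of \S\ref{SubBN} gives (1), (2), and (3).

It remains to prove (4). If $x\in W^{r+1}_d$, then $D$ is singular at $0$. Since $W^r_d\to D$ is flat at $x$, the scheme $W^r_d$ is singular at $x$. If $x\notin W^{r+1}_d$, then $D$ is a reduced point, and the Hilbert series of $W^r_d$ and of $\bar J_X$ at $x$ differ by a power of $1-z$. A point is non-singular exactly when its Hilbert series is a power of $1-z$, and (4) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
When the singularities are planar, $\bar J^d_X$ is an integral local complete intersection of dimension $g$ \cite{AIK}. Its singular points are the sheaves that are not locally free (\cite{Kle}; see \cite[\S2.2]{CMK}).

By Theorem \ref{ThmA}(1), $W^r_d$ has dimension $\rho$ at each of its points, so it is empty if $\rho<0$. It is Cohen--Macaulay because it is a determinantal subscheme of the expected codimension in a Cohen--Macaulay scheme. If $\rho\ge0$, then it is non-empty by specialization: $X$ is smoothable, the relative compactified Jacobian of a smoothing is proper \cite{AK}, and $W^r_d$ is non-empty on every non-singular curve of genus $g$ \cite[Chapter V]{ACGH}.

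The description of the non-singular points is Theorem \ref{ThmA}(4). To prove that $W^r_d$ is reduced, it is enough to show that these points are dense. The locus $W^{r+1}_d$ has dimension less than $\rho$. By Step 1, we may also apply Lemma \ref{LemCone} to $V=\bar J^{\,\mathrm{sing}}_X$, which has dimension at most $g-1$. This shows that $W^r_d\cap\bar J^{\,\mathrm{sing}}_X$ has dimension at most $\rho-1$.
\end{proof}

\section{Further Cases of Theorem \ref{ThmA}}\label{SecFurther}

We close with two results in which the quadratic bound on the genus is replaced by a linear one. The first concerns sheaves with few sections.

\begin{proposition}\label{PropRank}
Let $k\ge2$, and let $X$ be a general curve with prescribed singularities and geometric genus $h\ge4(k-2)\delta$. Then the conclusions of Theorem \ref{ThmA} hold for every sheaf $I$ with $\min(h^0(X,I),h^1(X,I))\le k$.
\end{proposition}

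\begin{proof}
We repeat the argument of \S\ref{SecProof} on the open subset of $\mathcal P\times Z$ where $\min(h^0,h^1)\le k$. It requires Theorem \ref{ThmC} only for tensors of rank at most $k$.

The terms of a leading form are the diagonal entries of an invertible triangular submatrix of $(c_{ab})$. So a tensor of rank at most $k$ has $|c|\le k$. If $k=2$, there are no such double tensors. If $k\ge3$, define $n_k(h)$ as we defined $n(h)$, but using only tensors of rank at most $k$. The rank does not increase under specialization. So the proof of Proposition \ref{PropChain} shows that $n_k$ is non-decreasing, and \eqref{EqRun} shows that $n_k(h+2k-4)>n_k(h)$. Thus $n_k(h)\ge m+3$ for $h\ge(2k-4)m$, and in particular for $h\ge4(k-2)\delta$. The tensors of rank at most $k$ form a closed cone, so the openness argument in the proof of Theorem \ref{ThmC} applies as well.
\end{proof}

The second result is a consequence of the following theorem of Bayer \cite[Theorem 5.2]{Bay}. Let $S$ be a K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2g-2$. Then for every curve in $|H|$ and for $0<d\le g-1$, the locus $W^r_d$ is empty if $\rho<0$ and has dimension $\rho$ otherwise.

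\begin{proposition}\label{PropK3}
Fix $s\ge1$ planar singularities with Tjurina numbers $\tau_1,\dots,\tau_s$, and let $g\ge\sum(\tau_i+2)$. On a general curve of arithmetic genus $g$ with these singularities, $W^r_d$ is empty if $\rho<0$ and has pure dimension $\rho$ otherwise.
\end{proposition}

The Tjurina number is at most twice the delta invariant, so the hypothesis holds whenever $g\ge4\delta$.

\begin{proof}
Choose $(S,H)$ as above, distinct points $x_i\in S$, and local equations $f_i$ at $x_i$ for the given singularities. Take $k$ so large that each $f_i$ is $k$-determined for contact equivalence. Let $Z_i$ be the closure of the contact orbit of $f_i$ in $\OO_{S,x_i}/\mathfrak m^{k+1}$. The tangent space to the orbit is the image of the ideal $(f_i)+\mathfrak m\,(\partial_1f_i,\partial_2f_i)$ \cite[\S I.2]{GLS}. So $Z_i$ is an irreducible cone of codimension at most $\tau_i+2$.

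Since $h^0(S,H)=g+1$, the preimage of $\prod Z_i$ in $H^0(S,H)$ has positive dimension at the origin. A non-zero element of it defines a curve $X_0$, which is integral because $H$ generates the Picard group. By finite determinacy, the germ of $X_0$ at $x_i$ has a deformation whose nearby fibers contain the singularity $f_i$. Deformations of the singularities of $X_0$ extend independently to deformations of $X_0$, and by openness of versality all other singular points can be smoothed. So $X_0$ is a flat limit of integral curves with exactly the given singularities.

Bayer's theorem, together with the duality $I\mapsto\mathscr{H}om(I,\omega_{X_0})$ and the trivial case $d\le0$, bounds the dimension of every $W^r_d$ on $X_0$ by $\rho$. By semicontinuity in the relative compactified Jacobian, the same bound holds on a general curve with the given singularities. The opposite inequality holds for any determinantal locus, and non-emptiness follows as in Corollary \ref{CorB}.
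\end{proof}

\end{document}
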